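\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\init}{\mathsf{in}}

\title{The amoeba formula without disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a Laurent polynomial in two variables. The amoeba formula of Wang, Song and Wang predicts the limiting eigenvalue distribution of the Toeplitz matrices of $f$ on large generic domains. We prove that it holds, with no perturbation of the matrices, on suitable sequences of long ellipses. This applies to nearest-neighbour symbols on the square and triangular lattices with arbitrary coefficients, and to symbols of any finite range with generic coefficients. We also compute the limit for ellipses stretched in a fixed rational direction, and show that one symbol can have infinitely many limiting distributions.
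\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The eigenvalues of a large banded Toeplitz matrix are described by theorems of Schmidt--Spitzer and Hirschman~\cite{SS,Hir}. If $g$ is the symbol, they have a limiting distribution, whose logarithmic potential at $\lambda$ is the smallest average of $\log|\lambda-g|$ over a circle centred at the origin.

In two variables one must also choose a domain. For a Laurent polynomial $f=\sum_a c_aX^{a_1}Y^{a_2}$ and a finite set $\Omega\subset\ZZ^2$, put
\[
T_\Omega(f)=(c_{\xi-\eta})_{\xi,\eta\in\Omega},
\]
and let $\nu_\Omega$ be the normalized eigenvalue counting measure. In physics, this matrix is a non-Hermitian lattice Hamiltonian with open boundary conditions, and $\nu_\Omega$ is its density of states. Wang, Song and Wang~\cite{WSW} proposed that on large domains of generic shape, $\nu_\Omega$ approaches the \emph{amoeba law}
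\[
\mu=\frac1{2\pi}\Delta U,\qquad U(\lambda)=\inf_{r,s>0}\ \avg_{|X|=r,\,|Y|=s}\log|\lambda-f(X,Y)|.
\]
The average is the Ronkin function of $\lambda-f$. Szeg\H{o}'s theorem justifies the formula for $U(\lambda)$ when a minimizing torus misses the curve $f=\lambda$. Those values of $\lambda$ carry no mass, so the problem lies entirely where that theorem is unavailable.

The evidence for the formula is numerical. It has been tested on disks, and on squares with a random potential at the boundary~\cite{WSW}. Other computations show a dependence on the shape~\cite{ZYF,XXH,WPLLL}, and the resulting debate is reviewed in~\cite[Section~I]{XXH}. We address the following question: \emph{is the amoeba law the limiting distribution of the unperturbed matrices on some sequence of convex domains?} We know of no earlier answer outside cases that reduce to self-adjoint or one-variable problems.

\subsection{Main results} Let $A$ be the set of nonzero exponents occurring in $f$. A \emph{direction} is a primitive linear form $\ell\colon\ZZ^2\to\ZZ$ that is injective on $A\cup\{0\}$. Injectivity excludes only finitely many primitive forms. We treat two classes of symbols.
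\begin{enumerate}[(I)]
\item \emph{Nearest-neighbour symbols.} The set $A$ is contained in $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$, and $0$ is interior to its convex hull. The coefficients are arbitrary. Every direction is called \emph{admissible}.
\item \emph{Generic symbols of any range.} The set $A$ contains $\pm(1,0)$ and $\pm(0,1)$, and the coefficients $c_a$, $a\in A$, are algebraically independent over $\QQ$. The \emph{admissible} directions are $\ell(a)=a_1+Ka_2$ with $K>2\max_{a\in A}|a_1|$.
\end{enumerate}
For each support as in (II), that class contains almost every symbol with real coefficients and almost every symbol with complex coefficients.

\begin{maintheorem}\label{thm:A}
Let $f$ be of class \textup{(I)} or \textup{(II)}. There are solid ellipses $E_n\subset\RR^2$, with both axes tending to infinity, such that
\[
\nu_{E_n\cap\ZZ^2}\longrightarrow\mu.
\]
For $f$ of class \textup{(I)}, the major axes can all be given any one slope from a residual subset of $\RR$. Moreover, a single sequence of ellipses works for almost every symbol of class \textup{(II)}, for all supports at once.
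\end{maintheorem}

The function $U$ bounds the limiting potential from above on every F\o lner sequence of domains (Proposition~\ref{prop:upper}). Theorem~\ref{thm:A} therefore characterizes the amoeba law as the limiting distribution with the largest potential.

We obtain the theorem by computing the limit in a fixed direction. Complete $\ell$ to a basis $(k,\ell)$ of the dual lattice, and let $e$ be the vector with $k(e)=1$ and $\ell(e)=0$. Write $f_\ell(z,y)=\sum c_az^{k(a)}y^{\ell(a)}$ and define
\[
V(z,\lambda)=\inf_{s>0}\avg_{|y|=s}\log|\lambda-f_\ell(z,y)|,\qquad
U_\ell(\lambda)=\inf_{r>0}\avg_{|z|=r}V(z,\lambda),\qquad
\mu_\ell=\frac1{2\pi}\Delta U_\ell.
\]
For positive integers $N$ and $M$, consider the lattice points of an ellipse with an axis parallel to $e$:
\[
\Omega_\ell(N,M)=\Big\{\xi\in\ZZ^2:\ \frac{\langle\xi,e\rangle^2}{N^2}+\frac{(\ell(\xi)-\frac14)^2}{M^2}\le1\Big\}.
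\]

\begin{maintheorem}\label{thm:B}
Let $f$ be of class \textup{(I)} or \textup{(II)}, and let $\ell$ be admissible. Then
\[
\lim_{M\to\infty}\ \lim_{N\to\infty}\nu_{\Omega_\ell(N,M)}=\mu_\ell.
\]
Moreover, $\mu_\ell\to\mu$ as $\|\ell\|\to\infty$ through admissible directions.
\end{maintheorem}

The potential $U_\ell$ was proposed, on physical grounds and for parallelograms, by Xiong, Xing and Hu~\cite{XXH}. It corresponds to the strip theory of Wang, Pi, Liu, Li and Liu~\cite{WPLLL}, who also predict dependence on the direction for the model in the next theorem.

\begin{maintheorem}\label{thm:C}
Let $f=c_1X+c_2X^{-1}+c_3Y+c_4Y^{-1}$ with all $c_i\ne0$, and suppose that $c_3c_4/(c_1c_2)$ is not a positive real number. Then $\mu_\ell\ne\mu$ for every direction $\ell$. In particular, infinitely many limiting eigenvalue distributions occur on ellipses with both axes tending to infinity.
\end{maintheorem}

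\subsection{Strips and their ends} On a strip of $m$ rows parallel to $e$, the matrix $\lambda-T(f)$ is block Toeplitz. Let $P_m(z,\lambda)$ be the determinant of its symbol. Widom's formula~\cite{Wid} expresses the determinant of a long piece of the strip as a sum of exponentials in the length, indexed by sets of roots of $P_m$. The prediction $U_\ell$ keeps only the largest exponential. Its coefficient, however, depends on the ends of the strip and can vanish identically. This is why the theorems of Widom and Delvaux~\cite{Wid,Del} carry a nonvanishing hypothesis. Koekenbier and Schulz-Baldes~\cite{KSB} treat almost all block tridiagonal matrices with local perturbations. Our blocks are far from generic, since their size grows while the number of parameters stays fixed.

\subsection{One row at a time} The end of a long ellipse is a staircase, on which rows appear one at a time. A single new row gives a \emph{scalar} Wiener--Hopf problem, with symbol $P_{m+1}/P_m$. Using different exponential weights on the two sides of the step, we show that it has no nonzero solution when $P_m$ and $P_{m+1}$ have no common root. A similar role is played by coprimality in Day's formula for rational symbols~\cite{Day}. The nonvanishing hypothesis is thereby replaced by a statement about the components of the plane curves $P_m=0$.

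\subsection{Degenerating the curves} We prove that statement by degeneration. In class (I), every relevant component is detected at infinity by an edge of the Newton polygon. The edge gives a Toeplitz matrix with two diagonals, to which total positivity applies. In class (II), we degenerate $f$ to $X+X^{-1}$ and separate the components to first order.

\subsection{What remains open} The proposal of~\cite{WSW} includes dilations of a fixed shape, such as a disk, and we do not prove that case. Our ellipses have unbounded aspect ratio, and we give no rate for its growth. We also do not treat special coefficients of longer range, or more than two variables.

\subsection*{Outline of paper} Section~\ref{sec:pot} compares the potentials $U$ and $U_\ell$. Section~\ref{sec:stair} computes determinants on staircases under a nonresonance condition, which Section~\ref{sec:curves} verifies for class (I). Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:ell}, and Theorem~\ref{thm:C} in Section~\ref{sec:ex}. The verification for class (II) is left to Section~\ref{sec:generic}.

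\subsection*{Background and conventions} Averages are taken for Haar probability measure, and measures converge weakly. We assume throughout that $0$ is interior to the convex hull of $A$. For a Laurent polynomial $g=\sum g_jy^j$ we write $T_m(g)=(g_{i-j})_{1\le i,j\le m}$. A reference for the one-variable theory is~\cite{BG}.

\section{Potentials attached to a symbol}\label{sec:pot}

\subsection{Potentials and measures} The potential of $\nu_\Omega$ is
\[
u_\Omega(\lambda)=\frac1{|\Omega|}\log|\det(\lambda-T_\Omega(f))|.
\]
All the measures $\nu_\Omega$ are supported in the disc of radius $\sum|c_a|$. Probability measures on this disc form a compact set, and weak convergence implies convergence of potentials in $L^1_{\mathrm{loc}}$. This gives the following standard fact.

\begin{lemma}\label{lem:pot}
Suppose that the potentials of probability measures $\nu_n$ on a fixed disc converge almost everywhere to $u$. Then $\nu_n$ converges to a probability measure whose potential is $u$ almost everywhere.
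\end{lemma}

\subsection{The upper bound} A sequence of finite sets $\Omega_n$ is \emph{F\o lner} if $|(\Omega_n+a)\setminus\Omega_n|=o(|\Omega_n|)$ for all $a\in\ZZ^2$. The next statement is the easy half of the amoeba formula.

\begin{proposition}\label{prop:upper}
For every F\o lner sequence and every $\lambda$, we have $\limsup u_{\Omega_n}(\lambda)\le U(\lambda)$.
\end{proposition}

\begin{proof}
Fix $r,s>0$. A diagonal conjugation turns $\lambda-T_{\Omega_n}(f)$ into $B_n=T_{\Omega_n}(g)$, where $g=\lambda-f(rX,sY)$. For a polynomial $\phi$, the diagonal entries of $\phi(B_n^*B_n)$ away from the boundary equal the average of $\phi(|g|^2)$ over the unit torus. Hence the normalized trace converges to this average. By uniform approximation the same holds for $\phi(t)=\frac12\log(t+\varepsilon)$, and this normalized trace bounds $u_{\Omega_n}(\lambda)$ from above. Let $\varepsilon\to0$ and minimize over $r,s$.
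\end{proof}

\subsection{The potential of a direction} Since $\ell$ is injective on $A\cup\{0\}$, the coefficient of each nonzero power of $y$ occurring in $f_\ell$ is a monomial in $z$.

\begin{lemma}\label{lem:V}
The function $V$ is continuous on $\CC^\times\times\CC$. There are constants $\delta,C>0$ such that $V(z,\lambda)\ge\delta\big|\log|z|\big|-C$.
\end{lemma}

\begin{proof}
Let $d>0$ be the top exponent of $y$. By Jensen's formula, $e^V$ is the modulus of the leading coefficient times the moduli of the $d$ largest roots of $\lambda-f_\ell(z,\cdot)$. The two extreme coefficients never vanish, so $V$ is continuous.

The average of $\log|g|$ over the unit circle is at least the logarithm of the modulus of any coefficient of $g$, minus a constant depending on the degree. Thus the average over $|y|=s$ in the definition of $V$ is at least
\[
\max_{a\in A}\big(k(a)\log|z|+\ell(a)\log s\big)-C.
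\]
As $0$ is interior to the convex hull of $A$, the maximum is at least $\delta\big|\log|z|\big|$.
\end{proof}

\subsection{Directions of large height} We need a uniform version of the limit theorem of Boyd and Lawton for Mahler measures~\cite{Boyd,Law}. We use Nazarov's inequality~\cite{Naz}: if a Laurent polynomial $g(y)=\sum g_jy^j$ has at most $n$ terms, and $S$ is a subset of the unit circle of measure $|S|>0$, then
\begin{equation}\label{eq:naz}
\sum|g_j|\le(C/|S|)^{n-1}\sup_S|g|
\end{equation}
for an absolute constant $C$.

\begin{proposition}\label{prop:height}
We have $U_\ell\le U$, and $U_\ell\to U$ uniformly as $\|\ell\|\to\infty$.
\end{proposition}

\begin{proof}
Taking $s$ independent of $z$ in the definition of $V$ gives $U_\ell\le U$.

For nonzero $g$ supported on $A\cup\{0\}$, put $g^\ell(y)=\sum g_ay^{\ell(a)}$. Let $\mathsf m(g)$ and $\mathsf m(g^\ell)$ be the averages of $\log|g|$ and $\log|g^\ell|$ over the unit torus and unit circle. We claim that
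\[
\varepsilon_\ell=\sup_g|\mathsf m(g^\ell)-\mathsf m(g)|\longrightarrow0.
\]
By scaling and compactness, it suffices to consider sequences with $\|\ell_i\|\to\infty$ and $g_i\to g$, where the coefficients of each $g_i$ have moduli summing to $1$. For any $a\ne0$ we have $\ell_i(a)\ne0$ for large $i$, so the circles parameterized by $\ell_i$ equidistribute in the torus. Therefore the averages of $\log\max(|g_i^{\ell_i}|,t)$ and of $\log\max(|g_i|,t)$ have the same limit for each $t>0$. By~\eqref{eq:naz}, the set where $|g_i^{\ell_i}|<t$ has measure at most $Ct^{1/|A|}$. Averaging over translates of the circle gives the same bound for $g_i$ on the torus. So the error made by truncating at $t$ tends to zero with $t$, uniformly in $i$. This proves the claim.

Given $z$ and $s$, multiply the coefficient of exponent $a$ in $\lambda-f$ by $z^{k(a)}s^{\ell(a)}$, and call the result $g$. Then $\mathsf m(g^\ell)$ is the average in the definition of $V$, while $\mathsf m(g)$ is a value of the Ronkin function. Hence $V(z,\lambda)\ge U(\lambda)-\varepsilon_\ell$ for all $z$.
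\end{proof}

\section{Determinants on staircases}\label{sec:stair}

\subsection{The plan} Fix a direction $\ell$, and use the coordinates $(x,j)=(k(\xi),\ell(\xi))$ on $\ZZ^2$. A \emph{row} is a level set of $j$. Put $h=\max_{a\in A}|k(a)|$. We will conjugate $\lambda-T_\Omega(f)$ by a weight whose growth rate depends on the local number of rows, and show that the result has a bounded inverse. Its determinant can then be compared with that of a sum of block circulants.

\subsection{Strips} Under the transform $u\mapsto\sum_xu(x,\cdot)z^x$, the operator $\lambda-T(f)$ on an infinite strip of $m$ consecutive rows becomes multiplication by
\[
H_m(z)=\lambda-T_m(f_\ell(z,\cdot)).
\]
Let $P_m(z,\lambda)=\det H_m(z)$, with $P_0=1$. This is a Laurent polynomial in $z$, and is monic of degree $m$ in $\lambda$.

\begin{definition}
A number $\lambda$ is \emph{nonresonant} if the following hold for all $m\ge0$.
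\begin{enumerate}[(N1)]
\item $P_m(\cdot,\lambda)$ and $P_{m+1}(\cdot,\lambda)$ have no common zero in $\CC^\times$.
\item There is a circle $|z|=r_m$ on which $P_m(\cdot,\lambda)$ has no zero and has winding number $0$.
\end{enumerate}
\end{definition}

Put
\[
L_m(\lambda)=\inf_{r>0}\avg_{|z|=r}\log|P_m(z,\lambda)|.
\]
The average is convex in $\log r$, and its slope is the winding number. For nonresonant $\lambda$ the infimum is therefore attained at $r_m$.

\subsection{A single step} Let $J\subset J'=J\cup\{j_0\}$ be intervals of $m$ and $m+1$ integers. The associated \emph{step} is
\[
S=(\ZZ\times J)\cup(\ZZ_{\ge0}\times\{j_0\}).
\]
Give functions on $S$ the norm $\|wu\|_2$, where $w(x)=r_m^x$ for $x\le0$ and $w(x)=r_{m+1}^x$ for $x\ge0$.

\begin{proposition}\label{prop:step}
If $\lambda$ is nonresonant, then $B=\lambda-T_S(f)$ is bounded below in this norm.
\end{proposition}

\begin{proof}
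\textsc{Step I. Generating functions.} We first prove injectivity. Let $Bu=0$, with $u$ of finite norm, and extend $u$ by zero to $\ZZ\times J'$. Write $P=P_m$ and $P'=P_{m+1}$, and put
\[
F_+(z)=\sum_{x\ge0}u(x,\cdot)z^x,\qquad F_-(z)=\sum_{x<0}u(x,\cdot)z^x.
\]
These converge for $|z|<r_{m+1}$ and $|z|>r_m$ respectively. The two regions need not overlap.

The equation $Bu=0$ for $x\ge h$ says that $H_{m+1}F_+$ is a Laurent polynomial. Hence so is $P'F_+$. Thus $F_+$ is rational, and its finite poles are zeros of $P'$ outside the circle of radius $r_{m+1}$. Likewise $PF_-$ is a Laurent polynomial, $F_-(\infty)=0$, and the nonzero poles of $F_-$ are zeros of $P$ inside the circle of radius $r_m$.

Consider the rational function $F=F_++F_-$. Since $H_{m+1}F_+$ is a Laurent polynomial, the expansion of $H_{m+1}F$ at infinity is the generating function of $(\lambda-T_{\ZZ\times J'}(f))u$. This last function is supported on $\ZZ_{<0}\times\{j_0\}$. So only the $j_0$-th entry $g$ of $H_{m+1}F$ can be nonzero, and $g(\infty)=0$. Moreover, $Pg$ is a Laurent polynomial, and $g$ has no pole with $|z|\ge r_m$. Let $\varphi$ be the $j_0$-th entry of $F$, which is also that of $F_+$. Cramer's rule gives
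\begin{equation}\label{eq:cramer}
P'\varphi=Pg.
\end{equation}

\textsc{Step II. Factorization.} By (N2), we can write $P=P_-P_+$. Here $P_-=\prod(1-\zeta/z)$ runs over the zeros with $0<|\zeta|<r_m$, and $P_+$ is a polynomial with no zero in $|z|\le r_m$. Factor $P'=P'_-P'_+$ in the same way, using the radius $r_{m+1}$. Then~\eqref{eq:cramer} reads
\[
\frac{P'_+\varphi}{P_+}=\frac{P_-g}{P'_-}.
\]
The numerator on the left is a polynomial. So the left side is regular at $0$, and its finite poles are zeros of $P$. The numerator on the right has no pole in $\CC^\times$ and vanishes at infinity. So the right side vanishes at infinity, and its poles in $\CC^\times$ are zeros of $P'$. By (N1) both sides are entire, and therefore zero.

Now $g=0$, so $H_{m+1}F=0$ and $F_+=-F_-$. Applying (N1) again, this function has no finite pole. It vanishes at infinity, so $u=0$.

\textsc{Step III. The lower bound.} Suppose that $u_n$ are unit vectors with $Bu_n\to0$. By injectivity, $u_n\to0$ weakly, hence pointwise. After an error tending to zero, we may assume that $u_n$ vanishes for $|x|\le h$. On its left and right parts, $B$ acts as it does on the infinite strips $\ZZ\times J$ and $\ZZ\times J'$, and the two images have disjoint supports. These strip operators are bounded below in the respective weights, because $H_m$ is invertible on $|z|=r_m$ and $H_{m+1}$ is invertible on $|z|=r_{m+1}$. This is a contradiction.
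\end{proof}

Conditions (N1) and (N2) are preserved by $z\mapsto z^{-1}$. The proposition therefore also holds for a step whose wider part is on the left. Moving the break point of $w$ by a bounded amount gives an equivalent norm.

\subsection{Gluing the steps} Fix intervals of integers $\emptyset=J_0,J_1,\dots,J_t,J_{t+1}=\emptyset$, each obtained from the previous one by adding or removing one element. A \emph{staircase} of this type is a set
\[
\Omega=\bigcup_{i=1}^t\{x_{i-1}\le x<x_i\}\times J_i.
\]
Its \emph{widths} are $m_i=|J_i|$ and its \emph{lengths} are $N_i=x_i-x_{i-1}$. The localization in the next proof is the usual one from the theory of limit operators~\cite{RRS}.

\begin{proposition}\label{prop:glue}
Let $\lambda$ be nonresonant. For staircases of a fixed type, as $\min N_i\to\infty$,
\[
\log|\det(\lambda-T_\Omega(f))|=\sum_iN_iL_{m_i}(\lambda)+o(|\Omega|).
\]
\end{proposition}

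\begin{proof}
Choose $w>0$ with $w(x+1)/w(x)=r_{m_i}$ for $x_{i-1}\le x<x_i$, and put $B=w(\lambda-T_\Omega(f))w^{-1}$. The entries of $B$ are bounded independently of the lengths, and they vanish between sites whose $x$-coordinates differ by more than $h$.

Choose real functions $\chi_0,\dots,\chi_t$ of $x$, with $\sum\chi_i^2=1$ and Lipschitz constants $o(1)$, such that $\chi_i$ is supported in $(x_{i-1}+h,\,x_{i+1}-h)$. Here $x_{-1}=-\infty$ and $x_{t+1}=\infty$. Between $x_{i-1}$ and $x_{i+1}$ the domain agrees with a single step. By Proposition~\ref{prop:step}, there is $c>0$ independent of the lengths with
\[
c\|\chi_iu\|\le\|B\chi_iu\|\le\|\chi_iBu\|+o(1)\|u\|.
\]
Squaring and summing shows that $\|B^{-1}\|$ is bounded for large lengths.

Let $C$ be the direct sum over $i$ of the block circulant matrices of length $N_i$ with symbol $H_{m_i}(r_{m_i}z)$. It is unitarily equivalent to the direct sum of the matrices $H_{m_i}(r_{m_i}\zeta)$ with $\zeta^{N_i}=1$. Hence $C$ and $C^{-1}$ are bounded, and convergence of Riemann sums gives the asserted formula for $\log|\det C|$.

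The rank of $B-C$ is bounded. So all but boundedly many eigenvalues of $C^{-1}B$ equal $1$, and the others are bounded away from $0$ and $\infty$. Thus $\log|\det B|=\log|\det C|+O(1)$.
\end{proof}

\subsection{Wide strips} We recall the one-variable theory~\cite{SS,Hir,BG}. Let $g(y)$ be a Laurent polynomial with both positive and negative exponents. For $\lambda$ outside a finite union of analytic arcs, there is a circle $|y|=s$ on which $\lambda-g$ has no zero and has winding number $0$. For such $\lambda$, Szeg\H{o}'s theorem gives
\begin{equation}\label{eq:ss}
\frac1m\log|\det(\lambda-T_m(g))|\longrightarrow\inf_{s>0}\avg_{|y|=s}\log|\lambda-g|.
\end{equation}

\begin{lemma}\label{lem:wide}
For almost every $\lambda$, we have $L_m(\lambda)/m\to U_\ell(\lambda)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ss} and Fubini's theorem, for almost every $\lambda$ the functions $\frac1m\log|P_m(\cdot,\lambda)|$ converge almost everywhere on $\CC^\times$ to $V(\cdot,\lambda)$. They are subharmonic and locally uniformly bounded above, so they converge in $L^1_{\mathrm{loc}}$. Their averages over $|z|=r$ are convex in $\log r$, and hence converge locally uniformly to the average of $V$. By Lemma~\ref{lem:V} the limit tends to $+\infty$ as $\log r\to\pm\infty$. By convexity, the infima converge.
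\end{proof}

\section{The spectral curves of strips}\label{sec:curves}

\begingroup
\subsection{A criterion for nonresonance} Since $P_m$ is monic in $\lambda$, its factors in $\CC[z^{\pm1},\lambda]$ can be taken monic in $\lambda$, and we always do so. Call an irreducible factor \emph{mobile} if it involves $z$.

\begin{lemma}\label{lem:crit}
Suppose that for every $m$ and every mobile factor $Q$ of $P_m$:
\begin{enumerate}[\upshape(S1)]
\item $Q$ does not divide $P_{m+1}$, and $Q^2$ does not divide $P_m$;
\item $Q(tz,\lambda)$ does not divide $P_m$ for any $t\ne1$ with $|t|=1$.
\end{enumerate}
Then almost every $\lambda$ is nonresonant.
\end{lemma}

\begin{proof}
Fix $m$. By (S1), outside a finite set of $\lambda$, condition (N1) holds, and the zeros of $P_m$ in $\CC^\times$ are simple and locally holomorphic in $\lambda$. Suppose two of them have equal modulus on a set of positive measure. Their ratio is then a constant $t\ne1$ of modulus one, which contradicts (S2). So the zeros have distinct moduli for almost every $\lambda$.

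The coefficient of $z^0$ in $P_m$ is monic in $\lambda$, and we may assume it is nonzero. As $r$ increases from $0$ to $\infty$, the winding number on $|z|=r$ then moves from a nonpositive value to a nonnegative value in steps of one. This gives (N2).
\end{proof}

\begin{proposition}\label{prop:nonres}
If $f$ is of class \textup{(I)} or \textup{(II)} and $\ell$ is admissible, then \textup{(S1)} and \textup{(S2)} hold.
\end{proposition}

We prove this now for class (I). Class (II) is treated in Section~\ref{sec:generic}.
\endgroup

\subsection{Matrices with two diagonals} A real matrix is \emph{totally nonnegative} if all its minors are nonnegative. We use three classical facts~\cite{GK}. Nonnegative bidiagonal matrices are totally nonnegative, and so are their products. A square totally nonnegative matrix has only real nonnegative eigenvalues. A totally nonnegative matrix does not increase the number of sign changes of a vector, where zero entries are ignored.

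Let $p,q$ be coprime positive integers, $n=p+q$, and $S_m=T_m(y^{-p}+y^q)$. Thus
\[
(S_mu)(i)=u(i+p)+u(i-q),
\]
where $u$ is extended by zero outside $[1,m]$. The eigenvalues of such matrices have been studied before, see~\cite{EM} and its references. We prove the form we need.

\begin{lemma}\label{lem:two}
We have $\det(\lambda-S_m)=\lambda^m\pi_m(\lambda^{-n})$, where $\pi_m$ is a polynomial of degree $\lfloor m/n\rfloor$. Its zeros are positive and simple, and none is a zero of $\pi_{m-1}$.
\end{lemma}

\begin{proof}
Split $[1,m]$ into residue classes modulo $n$, each in increasing order. The matrix $S_m$ maps functions on the class $r$ to functions on the class $r+q$ by a bidiagonal block with entries $0$ and $1$. As $q$ is prime to $n$, the blocks form a single cycle. Let $\Pi$ be their product, based at a class of the smallest size $d=\lfloor m/n\rfloor$. The formula then holds with $\pi_m(t)=\det(1-t\Pi)$. If $d=0$ there is nothing more to prove, so assume $m\ge n$.

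The leading $d\times d$ submatrix of each block is triangular with unit diagonal. By the Cauchy--Binet formula, $\det\Pi\ge1$. Hence $\pi_m$ has degree $d$ and its zeros are positive.

Suppose that $\lambda>0$ is an eigenvalue of both $S_m$ and $S_{m-1}$. Then $S_m$ has a real right or left eigenvector for $\lambda$ that vanishes at $m$. This is clear if the eigenspace has dimension at least two. Otherwise the adjugate of $\lambda-S_m$ is the product of a right and a left eigenvector, and its $(m,m)$ entry is zero. Transposition exchanges $p$ and $q$, so we may assume that $S_mu=\lambda u$, with $u\ne0$ and $u(m)=0$.

The number of sign changes of $u$ on a class cannot increase along the cycle, so it is the same on all classes. We claim that if $u$ vanishes at the last site $i$ of a class, then it vanishes at the last site of the preceding class. We have
\[
u(i+p)+u(i-q)=0.
\]
If $i+p>m$, the last site of the preceding class is $i-q$, and the claim follows. Otherwise it is $i+p$. If $u(i+p)\ne0$, then deleting this site removes a sign change from the preceding class. The values of $u$ before $i$ in its own class do not depend on the deleted entry, and $u(i)=0$. So the class of $i$ has fewer sign changes than the preceding one, which is impossible. This proves the claim.

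It follows that $u$ vanishes on the last $n$ sites. If $i$ is the largest site with $u(i)\ne0$, then $i+q\le m$ and $\lambda u(i+q)=u(i)\ne0$, a contradiction. Thus $\pi_m$ and $\pi_{m-1}$ are coprime.

Finally, multiply the last row of $S_m$ by $\tau>0$. The blocks stay totally nonnegative, and $\pi_m$ becomes $\tau\pi_m+(1-\tau)\pi_{m-1}$. So this polynomial has only real zeros. At a multiple zero of $\pi_m$ we would have $\pi_{m-1}\ne0$, and nonreal zeros would appear for $\tau$ near $1$ on at least one side. Hence the zeros are simple.
\end{proof}

\subsection{Initial forms at infinity}

\begin{proof}[Proof of Proposition~\ref{prop:nonres} for class \textup{(I)}]
The ray through $e$ leaves the convex hull of $A$ through the interior of an edge. Let $v,v'$ be its endpoints, with $\ell(v)=-p<0$ and $\ell(v')=q>0$. In class (I), these two vectors form a basis of $\ZZ^2$, and they are the only points of $A$ on the edge. So $p$ and $q$ are coprime and $e=qv+pv'$. Let $\beta$ be the linear form with $\beta(v)=\beta(v')=1$. It is less than $1$ on the rest of $A\cup\{0\}$, and $\beta(e)=n=p+q$.

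A term $\lambda^iz^b$ in the permutation expansion of $P_m$ is a product of $i$ factors $\lambda$ and $m-i$ terms of $f$. The exponents of the latter have a sum in $\ker\ell$, and this sum is $be$. Applying $\beta$ gives
\[
i+nb\le m,
\]
with equality exactly when all these exponents are $v$ or $v'$. Give $\lambda$ weight $1$ and $z$ weight $n$, and write $\init$ for the part of highest weight. We obtain
\[
\init(P_m)=\lambda^m\pi_m(\kappa z\lambda^{-n}),\qquad\kappa=c_v^{\,q}c_{v'}^{\,p}\ne0.
\]

By Lemma~\ref{lem:two}, $\init(P_m)$ has degree $\lfloor m/n\rfloor$ in $z$, which is the largest possible degree of $P_m$. So $P_m$ and $\init(P_m)$ have the same top degree in $z$, and also in $\lambda$. Top degrees add and initial forms multiply, so the same is true of every factor $Q$. In particular, if $Q$ contains a positive power of $z$, then $\init(Q)$ is divisible by $\rho\lambda^n-\kappa z$ for some zero $\rho$ of $\pi_m$.

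Since $\rho$ is a simple zero of $\pi_m$ and not a zero of $\pi_{m+1}$, such a factor satisfies (S1). If $Q(tz,\lambda)$ divides $P_m$, then $\rho/t$ is also a zero of $\pi_m$. Hence $t>0$, which gives (S2). A mobile factor with no positive power of $z$ contains a negative power, and we apply the same argument with $-k$ in place of $k$.
\end{proof}

\section{Eigenvalues on ellipses}\label{sec:ell}

\subsection{A fixed direction}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $M$. For large $N$, the set $\Omega_\ell(N,M)$ meets the rows $-M<j\le M$. Row $j$ is an interval with endpoints
\[
x=\pm\frac N{\|e\|^2}\sqrt{1-\frac{(j-\frac14)^2}{M^2}}+O(1),
\]
where the error is bounded as $N\to\infty$. The numbers $|j-\frac14|$ are distinct. So the domain is a staircase of fixed type, with widths $1,2,\dots,2M,\dots,2,1$, and each length is asymptotic to a positive multiple of $N$.

Let $\theta_{M,m}$ be the limiting proportion of sites lying in the parts of width $m$. These proportions sum to $1$, and $\theta_{M,m}=O(m/M)$. By Proposition~\ref{prop:nonres} and Lemma~\ref{lem:crit}, almost every $\lambda$ is nonresonant. For such $\lambda$, Proposition~\ref{prop:glue} gives
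\[
\lim_{N\to\infty}u_{\Omega_\ell(N,M)}(\lambda)=\sum_{m=1}^{2M}\theta_{M,m}\frac{L_m(\lambda)}m.
\]
By Lemma~\ref{lem:wide}, the right side tends to $U_\ell(\lambda)$ almost everywhere as $M\to\infty$. By Proposition~\ref{prop:height}, $U_\ell\to U$ as $\|\ell\|\to\infty$. Apply Lemma~\ref{lem:pot} to each of these three limits.
\end{proof}

\subsection{The amoeba law} Fix a metric $\mathsf d$ for weak convergence of probability measures on $\CC$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $n\ge1$. By Theorem~\ref{thm:B}, for every admissible $\ell$ of sufficiently large norm we can choose $M$, and then $N$, so that
\[
\mathsf d(\nu_{\Omega_\ell(N,M)},\mu)<1/n,
\]
the major axis is parallel to $e$, and the minor axis is longer than $n$. This proves the first assertion.

Let $f$ be of class (I). Let $G_n$ be the set of slopes of major axes of noncircular ellipses $E$ with minor axis longer than $n$ and $\mathsf d(\nu_{E\cap\ZZ^2},\mu)<1/n$. We have just seen that $G_n$ contains all but finitely many rational slopes. It is also open: we may enlarge $E$ slightly so that its boundary contains no lattice point, and then rotate it slightly, without changing $E\cap\ZZ^2$. So $\bigcap G_n$ is residual.

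For the last assertion, take the Gaussian measures on the real and complex coefficient spaces of all supports allowed in (II), and combine these countably many measures into one probability measure $\mathbb P$. For $\mathbb P$-almost every $f$, the limit of $\nu_{\Omega_\ell(N,M)}$ taken successively in $N$, $M$ and $K$ is $\mu$. Almost sure convergence implies convergence in probability. We can therefore choose $K_n$, then $M_n$, then $N_n$, so that both axes are longer than $n$ and the corresponding domain $\Omega_n$ satisfies
\[
\mathbb P\big(\mathsf d(\nu_{\Omega_n},\mu)>1/n\big)<2^{-n}.
\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{An example: the square lattice}\label{sec:ex}

\subsection{Normal form} Let $f=c_1X+c_2X^{-1}+c_3Y+c_4Y^{-1}$. Rescaling the variables conjugates every $T_\Omega(f)$ and does not change $U$ or $U_\ell$. After also dividing by a constant, we may take
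\[
f=X+X^{-1}+\gamma(Y+Y^{-1}),\qquad\gamma^2=\frac{c_3c_4}{c_1c_2}.
\]
The Ronkin function is convex and even in $(\log r,\log s)$, so it is minimized on the unit torus. Thus $\mu$ is the law of $2\cos\alpha+2\gamma\cos\beta$ for independent uniform angles. If $\gamma$ is real, the matrices are self-adjoint, and the method of moments gives the limit $\mu$ on every F\o lner sequence. The hypothesis of Theorem~\ref{thm:C} says exactly that $\gamma$ is not real.

\subsection{Dependence on the direction}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $\alpha,\beta\in(0,\pi)$ with $\alpha,\beta,\pi$ linearly independent over $\QQ$, and put $\lambda=2\cos\alpha+2\gamma\cos\beta$. Since $1$ and $\gamma$ are independent over $\RR$, the zeros of $\lambda-f$ on the unit torus are the four points $(e^{\pm i\alpha},e^{\pm i\beta})$, and they are nondegenerate.

Both coordinates $e_1,e_2$ of the vector $e$ are nonzero. So the function $z=X^{e_1}Y^{e_2}$ takes distinct values at the four zeros. As $z$ crosses one of these values along the unit circle, the winding number of $\lambda-f_\ell(z,\cdot)$ on $|y|=1$ changes by $\pm1$. It is therefore nonzero for $z$ in some arc. On that arc, $s=1$ does not attain the infimum defining $V$. Averaging over $|z|=1$ gives $U_\ell(\lambda)<U(\lambda)$.

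The function $U_\ell$ is upper semicontinuous by Lemma~\ref{lem:V}. The function $U=\mathsf m(\lambda-f)$ is continuous, by the truncation estimate in the proof of Proposition~\ref{prop:height}. So the strict inequality holds on an open set, and $\mu_\ell\ne\mu$. As $\mu_\ell\to\mu$, infinitely many of the $\mu_\ell$ are distinct. Each is attained on a sequence of ellipses by Theorem~\ref{thm:B}.
\end{proof}

\section{Symbols of arbitrary range}\label{sec:generic}

We now prove Proposition~\ref{prop:nonres} for class (II). Here $\ell(a)=a_1+Ka_2$, and we take $k(a)=a_2$. We absorb the constant term of $f$ into $\lambda$.

\subsection{A trigonometric sum} The matrix $T_m(y+y^{-1})$ has the simple eigenvalues $2\cos\theta_j$, where $\theta_j=j\pi/(m+1)$ and $1\le j\le m$. The eigenvectors are $(\sin i\theta_j)_i$. In this orthogonal basis, the diagonal entries of $T_m(y^{\pm d})$ are
\[
\sigma_j(d)=\frac2{m+1}\sum_{i=1}^{m-d}\sin(i\theta_j)\sin((i+d)\theta_j).
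\]

\begin{lemma}\label{lem:trig}
If $0<d<m$ and $\theta_j\ne\pi/2$, then $\sigma_j(d)\ne0$.
\end{lemma}

\begin{proof}
Put $\theta=\theta_j$ and $n=m+1-d\ge2$. Up to sign, the sum is
\[
\sum_{i=1}^{n-1}\sin(i\theta)\sin((n-i)\theta)=\frac{(n+1)\sin((n-1)\theta)-(n-1)\sin((n+1)\theta)}{4\sin\theta}.
\]
For $n=2$ and $n=3$ this is $\sin^2\theta$ and $2\sin\theta\sin2\theta$, and both are nonzero. Suppose it vanishes for some $n\ge4$. If one sine in the numerator vanishes then both do, and $\theta=\pi/2$. So
\[
\frac{n+1}{n-1}=\frac{2\sin((n+1)\theta)}{2\sin((n-1)\theta)}.
\]
Up to roots of unity, the numerator and denominator on the right have the form $1-\zeta$, with $\zeta\ne1$ a root of unity. For a $p$-adic valuation normalized by $v(p)=1$, such a number has valuation in $[0,1/(p-1)]$. The rational number on the left therefore has valuation $0$ at odd primes and valuation $0$ or $\pm1$ at $2$. But it lies strictly between $1$ and $2$.
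\end{proof}

\subsection{Degeneration to a chain}

\begin{proof}[Proof of Proposition~\ref{prop:nonres} for class \textup{(II)}]
We prove (S1), and prove (S2) for all $t\ne0,1$. For fixed $m$, these are constructible conditions on the coefficients, defined over $\QQ$. So it is enough to check them for one algebraically independent tuple in one algebraically closed field of characteristic zero. We use the field $\KK$ of complex Puiseux series in $\varepsilon$. Choose algebraically independent $b_a\in\CC$ and put
\[
c_a=1+\varepsilon b_a\ \ \text{for }a=\pm(1,0),\qquad c_a=\varepsilon b_a\ \ \text{for the other }a\in A.
\]
Hensel's lemma over $\CC[z^{\pm1}][[\varepsilon]]$, with the first-order formula for a simple eigenvalue, gives
\begin{equation}\label{eq:hensel}
P_m=\prod_{j=1}^m(\lambda-E_j),\qquad E_j=2\cos\theta_j+\varepsilon\sum_{a\in A}b_a\,\sigma_j(|\ell(a)|)\,z^{a_2}+O(\varepsilon^2).
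\end{equation}
Every monic factor $Q\in\KK[z^{\pm1},\lambda]$ of $P_m$ is the product of the $\lambda-E_j$ over some set $I$ of indices. Its reduction modulo $\varepsilon$ is $\prod_{j\in I}(\lambda-2\cos\theta_j)$. The numbers $2\cos\theta_j$ are distinct, and they differ from the corresponding numbers for $m+1$. This proves (S1).

Suppose that $Q$ is mobile and that $Q(tz,\lambda)$ divides $P_m$, with $t\ne0,1$. The reduction of a factor does not involve $z$, so $I$ is determined by the coefficient of $z^0$. This coefficient is unchanged by $z\mapsto tz$. Hence $Q(tz,\lambda)=Q(z,\lambda)$, and $t$ is a root of unity.

The substitution $z\mapsto tz$ now permutes the $E_j$ with $j\in I$. It preserves their reductions, so it fixes each of them. The coefficients of $\varepsilon z$ and $\varepsilon z^{-1}$ in~\eqref{eq:hensel} must then vanish. The $\sigma_j(d)$ are algebraic numbers and the $b_a$ are algebraically independent, so
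\begin{equation}\label{eq:vanish}
\sigma_j(|\ell(a)|)=0\quad\text{for all }j\in I\text{ and all }a\in A\text{ with }a_2=\pm1.
\end{equation}
Since $P_m$ involves $z$, there is $a\in A$ with $a_2\ne0$ and $0<|\ell(a)|<m$. If $|a_2|\ge2$, then $|\ell(a)|>K$, and we may replace $a$ by $(0,1)$. So we can assume $a_2=\pm1$. Lemma~\ref{lem:trig} and~\eqref{eq:vanish} force $\theta_j=\pi/2$. Thus $I$ consists of the middle index alone, and $Q=\lambda-E_j$.

In particular, $Q$ is the only mobile factor invariant under a nontrivial scaling of $z$. It is therefore fixed by all automorphisms of $\KK$ over $\QQ(c)$, where $c=(c_a)_{a\in A}$. By Gauss's lemma, it is a factor of $P_m$ in the ring $\QQ[c,z^{\pm1},\lambda]$. In this ring $P_m$ is homogeneous for two gradings, with $z$ of degree zero in both:
\[
\deg\lambda=\deg c_a=1,\qquad\text{and}\qquad\deg\lambda=0,\quad\deg c_a=\ell(a).
\]
The same is true of its factor $Q$. So $E_j$ is a linear form in those $c_a$ with $\ell(a)=0$. There are none, so $Q=\lambda$. This contradicts the assumption that $Q$ is mobile, and proves (S2).
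\end{proof}

\end{document}
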